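\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\begin{document}

\begin{center}
{\Large\bf Warped Grand Unification beyond One Loop}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study supersymmetric SU(5) with the gauge sector in a warped 5D bulk and the matter and Higgs fields on the Planck boundary. Unification in this theory has been established at one loop. We go beyond that order for any warp factor, without expanding in the 5D coupling. To all orders, the differences between the holomorphic gauge couplings do not depend on the bulk. At two loops, the bulk enters the prediction for $\alpha_s$ through a single positive spectral function. If $\alpha_3/\alpha_2\le 6$ at all scales, as holds in AdS$_5$, it can only lower the predicted $1/\alpha_s$. The decrease is at most $0.144\ln(\alpha_U/\alpha_U^0)$ plus a small Yukawa term, where $\alpha_U$ and $\alpha_U^0$ are the unified couplings with and without the bulk. At fixed Higgs self-couplings and moderate $\tan\beta$, the dimension-six proton decay rate exceeds the 4D one by at most a factor $(\alpha_U/\alpha_U^0)^{1/3}$.
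\end{abstract}

\section{Introduction}

A grand unified theory (GUT) need not keep all its new states near $10^{16}$ GeV. Pomarol \cite{pom} placed the SU(5) gauge multiplet in a slice of AdS$_5$ \cite{rs}, with matter and the GUT Higgs on the Planck boundary. The $X$ and $Y$ bosons then have Kaluza--Klein (KK) excitations at the TeV scale, yet the one-loop differences between the gauge couplings are those of the minimal supersymmetric standard model (MSSM). Proton decay stays suppressed by the GUT scale, although its amplitude was estimated to be enhanced by a factor of order $\pi kR$.

The one-loop calculation has since been extended to general spins, masses and boundary conditions \cite{oneloop,ckk,cks}, and realistic models have been built on it \cite{gns}. There are two reasons to go further. In the MSSM, two-loop terms change the predicted $1/\alpha_s$ by almost one unit \cite{dh}, far more than the experimental error. Moreover, the 5D loop expansion has no good small parameter here. The bulk adds a universal constant to the beta-function coefficients, and this constant must be smaller than about $5.5$ if there is to be no Landau pole. The one-loop contribution of the bulk gauge multiplet to the same constant is $15/2$ in dimensional regularization \cite{gns}.

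Here we will treat the bulk as a whole, with arbitrary geometry and arbitrarily strong interactions. We first derive an all-order matching relation, Eq.~(\ref{exact}). We then obtain the two-loop effect of the bulk as an integral over a fixed kernel, Eq.~(\ref{shift}). Unitarity turns this into a two-sided bound on the prediction for $\alpha_s$, Eq.~(\ref{main}), and into a bound on proton decay, Eq.~(\ref{pbound}).

The closest earlier work concerns weakly coupled 4D multiplets with a common threshold. Ghilencea, Lanzagorta and Ross \cite{glr} and Donkin and Hebecker \cite{dh}, using the approach of Ref.~\cite{shif}, found that such multiplets act only through the wave functions of the MSSM fields and raise $\alpha_s$. Their result is a special case of ours. The use of holomorphy to follow unification through strong dynamics appears in Refs.~\cite{fat}. In warped space, Ref.~\cite{ckk} wrote down the exact 4D relation between holomorphic and physical couplings and evaluated it at one loop. To our knowledge, the two-loop result for a general bulk, the kernel and the bounds are new.

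\section{The set-up}

We take a fixed background
\begin{equation}
ds^2=e^{-2\sigma(y)}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2\,,\qquad 0\le y\le\pi R\,,\qquad \sigma(0)=0\,.
\end{equation}
The model of Ref.~\cite{pom} has $\sigma=ky$. The boundary at $y=0$ carries the chiral fields of a renormalizable supersymmetric SU(5) model with three families. They couple to $V$, the boundary value of the bulk vector superfield. We allow a boundary kinetic term for $V$ with holomorphic coefficient $S$, normalized so that ${\rm Re}\,S$ adds to $1/g^2$.

One boundary multiplet, for example a ${\bf 24}$, breaks SU(5) with a vacuum expectation value $v$. We normalize $v$ so that in 4D the $X,Y$ mass would be $g|v|$. The heavy chiral fields $h$ that are not eaten have superpotential masses $m_h$. All these masses are of the order of the GUT scale $M$, at which the boundary fields are canonically normalized. The remaining charged boundary fields are those of the MSSM.

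By ``the bulk'' we mean everything at $y>0$, including the TeV boundary. Integrating it out at fixed $V$ gives a functional $\Gamma[V]$. In the holographic language, this generates the current correlators of a 4D sector with a global SU(5) symmetry \cite{apr}. Loops of the light $X,Y$ modes are part of $\Gamma$. We assume the following.
\begin{itemize}
\item[(A)] For $V=0$ the bulk is unitary, preserves $N=1$ supersymmetry and SU(5), and has a mass gap $m_{\rm KK}$.
\item[(B)] The bulk couples to the boundary chiral fields only through $V$.
\end{itemize}
Gravity, radion fluctuations and boundary operators suppressed by the cut-off are neglected. The superpartner masses are taken below $m_{\rm KK}$, so their thresholds are the usual ones. We will compute the couplings at a scale $\mu\ll m_{\rm KK}$ above these masses.

The quadratic part of $\Gamma$ is a gauge kinetic term with an SU(5)-invariant coefficient $\Pi(p^2)$, where $p$ is the Euclidean momentum. By (A) it has a K\"all\'en--Lehmann representation,
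\begin{equation}
\label{kl}
\Delta(p)\equiv 8\pi^2\left[\Pi(0)-\Pi(p^2)\right]=\int_{m_{\rm KK}^2}^\infty ds\,\frac{\rho(s)\,p^2}{s\,(s+p^2)}\,,\qquad \rho\ge0\,.
\end{equation}
It follows that $\Delta\ge0$ and that $b_B(p)\equiv d\Delta/d\ln p\ge0$.

We write $a_i=8\pi^2/g_i^2=2\pi/\alpha_i$ and $b_i=(33/5,1,-3)$. The indices of the MSSM gauge bosons and of the $X,Y$ bosons are $T_i(G)=(0,2,3)$ and $T_i(X)=(5,3,2)$. Three combinations of the couplings will be useful, with coefficients
\begin{equation}
c=(5,-12,7)\,,\qquad d=(5,-3,-2)\,,\qquad n=(5,3,-8)\,.
\end{equation}
The entries of each vector add up to zero, and $c\cdot b=0$, $d\cdot b=36$, $n\cdot b=60$. The remaining group factors are in Table~\ref{groups}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$r$ & copies & $T_i(r)$ & $C_i(r)$ & $c\cdot T$ & $d\cdot T$ & $n\cdot T$\\ \hline
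$Q$ & 3 & $(\frac1{10},\frac32,1)$ & $(\frac1{60},\frac34,\frac43)$ & $-\frac{21}2$ & $-6$ & $-3$\\
$U$ & 3 & $(\frac45,0,\frac12)$ & $(\frac4{15},0,\frac43)$ & $\frac{15}2$ & $3$ & $0$\\
$D$ & 3 & $(\frac15,0,\frac12)$ & $(\frac1{15},0,\frac43)$ & $\frac92$ & $0$ & $-3$\\
$E$ & 3 & $(\frac35,0,0)$ & $(\frac35,0,0)$ & $3$ & $3$ & $3$\\
$L,H_u,H_d$ & 5 & $(\frac3{10},\frac12,0)$ & $(\frac3{20},\frac34,0)$ & $-\frac92$ & $0$ & $3$\\ \hline
\end{tabular}
\caption{\small Indices and Casimirs of the MSSM chiral fields.}
\label{groups}
\end{table}

\section{All-order corrections to the gauge couplings\\ at low energies}

Below $m_{\rm KK}$ the theory is the MSSM. Let $f_i(\mu)$ be its holomorphic gauge couplings and $Z_r(\mu)$ its wave-function factors. We will use two known 4D results. The first is the relation \cite{nsvz}
\begin{equation}
\label{nsvz}
a_i+T_i(G)\ln g_i^2+\sum_rT_i(r)\ln Z_r=8\pi^2\,{\rm Re}\,f_i\,.
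\end{equation}
It holds to all orders in a suitable scheme, in which $a_i$ differs from its $\overline{\rm DR}$ value by ${\cal O}(\alpha)$. The second is the one-loop exact matching of a 4D GUT whose holomorphic coupling at a scale $\Lambda$ is $S$ \cite{shif,dh}:
\begin{equation}
\label{fourd}
8\pi^2\,{\rm Re}\,f^{\rm 4D}_i=8\pi^2\,{\rm Re}\,S+b_i\ln\frac\Lambda\mu+\sum_hT_i(h)\ln\frac{\Lambda}{|m_h|}-2T_i(X)\ln\frac\Lambda{|v|}\,.
\end{equation}

We want to find $f_i$ in the 5D theory. We keep $\Gamma[V]$ exact and expand in loops of the boundary fields. The quadratic part of $\Gamma$ is included in the propagator of $V$, which is then proportional to $1/({\rm Re}\,S+\Pi)$.

Let us promote $S$ to a background chiral superfield, as in Ref.~\cite{sei}. The fields that we integrate out are all massive. The low-energy action is therefore local, and supersymmetry requires $f_i$ to be holomorphic in $S$. A constant shift $S\to S+i\eta$ adds a total derivative on the boundary. This affects no graph of our expansion, and only shifts the three vacuum angles by a common amount. Hence $f_i(S+i\eta)=f_i(S)+i\eta$, and holomorphy gives $\partial f_i/\partial S=1$. We can then evaluate $f_i-S$ at any convenient value of $S$.

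Let us take ${\rm Re}\,S\to\infty$, keeping $\Gamma$ and the boundary superpotential fixed. In this limit, inserting a vertex of $\Gamma$ in a loop of $V$ costs a power of $1/{\rm Re}\,S$. By (B) this is the only way in which the bulk can appear in a loop. Two contributions survive. One is the set of graphs with no vertex of $\Gamma$, which are those of the 4D GUT and give Eq.~(\ref{fourd}). The other is $\Gamma$ itself, evaluated on the external gauge field.

By (A), $\Gamma$ is local and SU(5) invariant at momenta below $m_{\rm KK}$. Since SU(5) is simple, there is only one gauge kinetic term, with some coefficient $f_B$. Therefore $f_i=f_i^{\rm 4D}+f_B$, and this holds for every $S$. The same argument shows that the low-energy superpotential is independent of $S$, and thus of the bulk.

The combination $b_i+\sum_hT_i(h)-2T_i(X)$ is the SU(5) beta-function coefficient and does not depend on $i$. Collecting all universal terms in a constant $a_*$, we obtain
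\begin{equation}
\label{exact}
a_i(\mu)+T_i(G)\ln g_i^2(\mu)+\sum_rT_i(r)\ln Z_r(\mu)=a_*+b_i\ln\frac{|v|}\mu+\theta_i\,,
\end{equation}
where
\begin{equation}
\theta_i=\sum_hT_i(h)\ln\left|\frac{v}{m_h}\right|\,.
\end{equation}
Eq.~(\ref{exact}) is valid to all orders in the boundary couplings and involves no expansion in the bulk couplings. On its right-hand side, the warp factor and all bulk interactions enter only through $a_*$. In minimal SU(5), with triplet mass $m_C$ and adjoint mass $m_\Sigma$, we have
\begin{equation}
\label{minimal}
c\cdot\theta=3\ln\left|\frac{v^2m_\Sigma}{m_C^3}\right|\,,\qquad d\cdot\theta=12\ln\left|\frac{m_\Sigma}{v}\right|\,.
\end{equation}

The $Z_r$ can be removed from one combination of these equations. Let $Y_{d},Y_e,\mu_H$ be the running Yukawa matrices and Higgsino mass, and $\lambda_{d},\lambda_e,\mu_0$ the corresponding superpotential parameters. From Table~\ref{groups}, with determinants over families understood,
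\begin{equation}
\sum_r n\cdot T(r)\ln Z_r=3\ln\frac{Z_LZ_EZ_{H_u}Z_{H_d}}{Z_QZ_D}
=6\ln\left|\frac{\det Y_d}{\det Y_e}\,\frac{\det\lambda_e}{\det\lambda_d}\,\frac{\mu_0}{\mu_H}\right|\,.
\end{equation}
Contracting Eq.~(\ref{exact}) with $n$ gives
\begin{equation}
\label{invariant}
n\cdot a+6\ln\frac{g_2^2}{g_3^8}+6\ln\left|\frac{\mu^{10}\det Y_d}{\mu_H\det Y_e}\right|
=6\ln\left|\frac{v^{10}\det\lambda_d}{\mu_0\det\lambda_e}\right|+n\cdot\theta\,.
\end{equation}
The left-hand side is an all-loop invariant of the MSSM of the type constructed in Ref.~\cite{rst}. We see that it takes exactly its 4D value for every bulk.

It is instructive to check Eq.~(\ref{exact}) with a one-loop KK sum, for a weakly coupled bulk gauge multiplet and any $\sigma(y)$. Let $m_n$ be the masses of the MSSM tower, with $m_0=0$, and $m_{X,n}$ those of the $X,Y$ tower. The two quadratic forms differ by the boundary mass term, which has rank one. The ratio of their determinants is therefore
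\begin{equation}
\prod_{n\ge0}\frac{p^2+m_{X,n}^2}{p^2+m_n^2}=1+\frac{|v|^2}{p^2\,[{\rm Re}\,S+\Pi(p^2)]}\,.
\end{equation}
Taking $p\to0$ gives $m_{X,0}^2\prod_{n\ge1}(m_{X,n}^2/m_n^2)=g_4^2|v|^2$, where $g_4$ is the tree-level coupling of the zero mode. A massive vector multiplet of index $T_i$ and mass $m$ adds $T_i\ln m^2$ to $a_i$. Since $T_i(X)+T_i(G)=5$, the towers contribute, up to universal terms,
\begin{equation}
T_i(X)\ln|v|^2-T_i(G)\ln g_4^2\,.
\end{equation}
This is the dependence on $v$ and $g_4$ required by Eqs.~(\ref{nsvz}) and (\ref{fourd}).

\section{The boundary gauge couplings at high energies}

The other combinations of Eq.~(\ref{exact}) depend on the bulk through the $Z_r$. To compute these we need the gauge couplings on the boundary for $\mu<p<M$. We define $a_j(p)$ from the kinetic term of $V$ in the background-field effective action at momentum $p$.

Let $\epsilon$ be the largest value of $1/a_j(p)$ in this range. We use the standard counting, in which $\epsilon$ is small and $t_0=\ln(M/\mu)$ is of order $1/\epsilon$. One-loop running then gives terms of order $1/\epsilon$ in $a_i(\mu)$. Two-loop running and one-loop thresholds give terms of order one, and we keep all of them. We drop terms of order $\epsilon$, and do not display powers of $\ln\epsilon$ in error estimates. This counting requires one more assumption.
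\begin{itemize}
\item[(C)] The bulk contains no parametrically large number. That is, $b_B={\cal O}(1)$, and at momenta of order $p$ the vertices of $\Gamma$ differ from those of a Yang--Mills action with coefficient $\Pi(p^2)$ by terms of order $1/8\pi^2$. Loops of $V$ perturb the bulk weakly, moving its thresholds at most by factors of order one.
\end{itemize}
Thus the bulk may be strongly coupled, but its current correlators are of the size produced by a few chiral multiplets. For the model of Ref.~\cite{pom}, this size is forced by the absence of a Landau pole.

There are four kinds of contribution to $da_j/d\ln p$.
\begin{enumerate}
\item The quadratic part of $\Gamma$ gives $-b_B(p)$.
\item One-loop graphs of the MSSM chiral fields, and of the unbroken components of $V$ with Yang--Mills vertices, give $-b_j$. The factor ${\rm Re}\,S+\Pi$ cancels between propagators and vertices, as $1/g^2$ does in 4D.
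\item One-loop graphs with any other vertex of $\Gamma$, or sensitive to the variation of $\Pi$ along the loop, have an uncompensated propagator. By (C) they are ${\cal O}(\epsilon)$, as are the graphs with more loops.
\item Graphs with heavy boundary fields are suppressed by powers of $p/M$. This includes the broken components of $V$, whose propagator is $1/(p^2/g^2+|v|^2)$.
\end{enumerate}
Integrating over a range of order $1/\epsilon$, we find
\begin{equation}
a_j(p)=a_j(\mu)-b_j\ln\frac p\mu-\Delta(p)+{\cal O}(1)\,.
\end{equation}

Now Eq.~(\ref{exact}) implies $a_j(\mu)=A+b_jt_0+{\cal O}(1)$. To this accuracy $A$ and $t_0$ are fixed by the measured $\alpha_1$ and $\alpha_2$, independently of the bulk. For $\mu\sim1$ TeV, $A\simeq160$ and $t_0\simeq30$. In terms of $t=\ln(M/p)$ we have
\begin{equation}
\label{running}
a_j(t)=u(t)+b_jt+{\cal O}(1)\,,\qquad u(t)=A-\Delta(Me^{-t})\,.
\end{equation}
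By Eq.~(\ref{kl}), $u$ is non-decreasing in $t$. It goes from $u(0)\equiv2\pi/\alpha_U$ to $u(t_0)=A\equiv2\pi/\alpha_U^0$. Here $\alpha_U$ is the unified coupling on the boundary, and $\alpha_U^0$ is its value in the absence of the bulk. We define
\begin{equation}
\ell=\ln\frac{\alpha_U}{\alpha_U^0}=\int d\ln u\;\ge0\,.
\end{equation}

Let us turn to the K\"ahler potential ${\cal K}$ of the boundary fields $\phi$. In the supersymmetric Landau gauge, a loop of $V$ changes it by \cite{bri}
\begin{equation}
-\int\frac{d^4p}{(2\pi)^4p^2}\,{\rm Tr}\ln\left(1+\frac{{\cal M}^2}{p^2}\right),\qquad
{\cal M}^2_{ab}=2g^2\,{\cal K}_{m\bar n}(T^a\phi)^m(T^b\phi)^{\dagger\bar n}\,.
\end{equation}
The bulk enters this graph only through the propagator, which replaces $g^2$ by $g_j^2(p)$. Graphs with higher vertices of $\Gamma$ have at least two loops. A momentum shell $dt$ then gives
\begin{equation}
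\frac{d{\cal K}}{dt}=-\sum_j\frac2{a_j(t)}\sum_{a\in j}{\cal K}_{m\bar n}(T^a\phi)^m(T^a\phi)^{\dagger\bar n}+{\cal O}(\epsilon^2)\,.
\end{equation}
Consider a term $P'^\dagger P$ in ${\cal K}$, with $P$ and $P'$ holomorphic and in the same irreducible representation. The sum over $a$ acts on it as the Casimir $C_j(P)$. Between $M$ and $\mu$ its coefficient is therefore multiplied by
\begin{equation}
\label{kahler}
\exp\Big[-2\sum_jC_j(P)\,I_j\Big]\,,\qquad I_j=\int_0^{t_0}\frac{dt}{u(t)+b_jt}\,.
\end{equation}
The two-loop terms and the ${\cal O}(1)$ error in Eq.~(\ref{running}) each change the exponent by $t_0\,{\cal O}(\epsilon^2)={\cal O}(\epsilon)$. The thresholds at $M$ are of the same order.

Taking $P=\phi_r$ and adding the usual Yukawa loops, we obtain
\begin{equation}
\label{zeta}
\ln Z_r(\mu)=-2\sum_jC_j(r)I_j+2\sum_{f=t,b,\tau}k_{rf}J_f+{\cal O}(\epsilon)\,,\qquad J_f=\int_0^{t_0}dt\,\frac{Y_f^2}{16\pi^2}\,.
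\end{equation}
The non-zero $k_{rf}$ are $(1,2,3)$ for $(Q_3,U_3,H_u)$ when $f=t$, $(1,2,3)$ for $(Q_3,D_3,H_d)$ when $f=b$, and $(1,2,1)$ for $(L_3,E_3,H_d)$ when $f=\tau$.

We will denote by $\delta$ the difference between a quantity and its value without the bulk, which carries a superscript 0. To find $\delta I_j$, introduce $x(t)=t/u(t)$ and note the identity
\begin{equation}
\frac d{dt}\left[\frac1{b_j}\ln(1+b_jx)\right]=\frac1{u+b_jt}-\frac{d\ln u}{dt}\,\frac x{1+b_jx}\,.
\end{equation}
The left-hand side integrates to $b_j^{-1}\ln(1+b_jt_0/A)$, which is $I_j^0$. Therefore
\begin{equation}
\label{deltaI}
\delta I_j=\int d\ln u\;\frac{x}{1+b_jx}\,.
\end{equation}
The measure is positive and has total weight $\ell$. The variable $x$ is fixed by the ratio of the couplings at the corresponding scale,
\begin{equation}
\label{ratio}
\frac{\alpha_3}{\alpha_2}=\frac{1+x}{1-3x}\,,
\end{equation}
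and $0\le x<1/3$ because $a_3>0$.

The Yukawa integrals also change with a definite sign. The one-loop equations have the form
\begin{equation}
8\pi^2\frac{d\ln Y_f^2}{d\ln p}=\sum_{f'}N_{ff'}Y_{f'}^2-\sum_jK_{fj}\,g_j^2\,,
\end{equation}
with all $N_{ff'},K_{fj}\ge0$. Take the same $Y_f(\mu)$ in both theories, and assume that they stay perturbative in the 4D one. For $w_f=\ln(Y_f^0/Y_f)^2$ we find
\begin{equation}
8\pi^2\frac{dw_f}{d\ln p}=\sum_{f'}N_{ff'}\,\overline{Y^2_{f'}}\,w_{f'}+\sum_jK_{fj}\,\delta g_j^2\,,
\end{equation}
where $\overline{Y^2_f}=[(Y_f^0)^2-Y_f^2]/w_f>0$. This is a linear system with non-negative coefficients and $w_f(\mu)=0$. Its source is non-negative because $\Delta\ge0$. Every term of its iterative solution is then non-negative, so $w_f\ge0$ and
\begin{equation}
\label{deltaJ}
-J_f^0\le\delta J_f\le0\,.
\end{equation}

\section{Two-loop unification in a warped bulk}

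We can now obtain the low-energy predictions. Inserting Eq.~(\ref{zeta}) in Eq.~(\ref{exact}) and contracting with $c$ and $d$, we find, up to ${\cal O}(\epsilon)$,
\begin{align}
c\cdot a-24\ln g_2^2+21\ln g_3^2&=c\cdot\theta+\frac{84}5I_1-81I_2+12I_3+18J_t+30J_b+6J_\tau\,,\label{ceq}\\
d\cdot a-6\ln g_2^2-6\ln g_3^2&=36\ln\frac{|v|}\mu+d\cdot\theta+15I_1-27I_2-24I_3+12(J_b-J_\tau)\,.\label{deq}
\end{align}

Eq.~(\ref{ceq}) predicts $\alpha_3$. Let us compare it with the prediction of the 4D GUT that has the same ratios $m_h/v$, and the same $\alpha_1$, $\alpha_2$ and Yukawa couplings at $\mu$. The change in $\ln g_3^2$ is ${\cal O}(\epsilon)$, so the left-hand side changes by $14\pi\,\delta(1/\alpha_3)$. Using Eq.~(\ref{deltaI}), we obtain
\begin{equation}
\label{shift}
\delta\frac1{\alpha_3}=-\frac1{14\pi}\left[\int d\ln u\;F(x)+\Xi\right]+{\cal O}(\epsilon)\,,
\end{equation}
with the kernel
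\begin{equation}
\label{kernel}
F(x)=\frac{81x}{1+x}-\frac{84x}{5+33x}-\frac{12x}{1-3x}
=\frac{9x\,(29+130x-907x^2)}{(1+x)(5+33x)(1-3x)}\,.
\end{equation}
The Yukawa term is $\Xi=-\delta(18J_t+30J_b+6J_\tau)$. By Eq.~(\ref{deltaJ}),
\begin{equation}
0\le\Xi\le\Xi^0\equiv18J_t^0+30J_b^0+6J_\tau^0\,.
\end{equation}
At moderate $\tan\beta$ one has $\Xi^0/14\pi\simeq0.05$ \cite{dh}. To this order, the shift (\ref{shift}) is also the shift of $1/\alpha_s(M_Z)$.

It remains to bound $F$. The quadratic $29+130x-907x^2$ is concave. It equals $29$ at $x=0$ and $144/361$ at $x=5/19$, so it is positive in between. By Eq.~(\ref{ratio}), this means that $F\ge0$ wherever $\alpha_3/\alpha_2\le6$. For the upper bound we write
\begin{equation}
\frac{63}{10}-F(x)=\frac9{10}\,\frac{35-129x-1867x^2+8377x^3}{(1+x)(5+33x)(1-3x)}\,.
\end{equation}
The cubic has a single stationary point at positive $x$. This is a minimum, at $x\simeq0.1775$, where the cubic equals $0.13$. Hence $F<6.3$ for all $0\le x<1/3$. The maximum of $F$ is $F(x_*)=6.28$, at $x_*\simeq0.177$.

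Since the measure in Eq.~(\ref{shift}) is positive with total weight $\ell$, we arrive at our central result:
\begin{equation}
\label{main}
\boxed{\;0\;\le\;-\,\delta\frac1{\alpha_s}\;\le\;\frac1{14\pi}\left[6.3\,\ln\frac{\alpha_U}{\alpha_U^0}+\Xi^0\right]\;}
\end{equation}
up to ${\cal O}(\epsilon)$. The upper bound holds for every bulk satisfying (A)--(C). The lower bound holds if, in addition, $\alpha_3/\alpha_2\le6$ at all scales.

This last condition is automatic when $b_B$ does not decrease with energy, as in AdS$_5$ below the curvature scale. In that case $u(t)$ is concave and $u(0)>0$, so $x$ increases with $t$. The ratio $\alpha_3/\alpha_2$ is then largest at $\mu$, where it is about $2.7$.

The limits on the gauge term cannot be improved using only the positivity of $\rho$. The lower one is approached when $\rho$ is concentrated near $M$, where $x\to0$. For the upper one, take $b_B=1/x_*$ in the range $x_*u(0)<t<x_*A$, and $b_B=0$ elsewhere. This range lies below $t_0$ for the measured couplings, and the profile corresponds to a constant positive $\rho$ on an interval. Then $x=x_*$ on the whole support of the measure, and the integral equals $6.28\,\ell$.

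For $\alpha_U\le0.3$ we have $\ell\lesssim2$, and Eq.~(\ref{main}) gives $0\le\delta\alpha_s\lesssim0.005$. The MSSM prediction without GUT thresholds is already somewhat too large \cite{dh}, and the bulk cannot correct this.

One may prefer to compare theories with the same ratios of physical heavy masses. The $X,Y$ mass is $g_U|v|$, with $g_U^2=4\pi\alpha_U$. In minimal SU(5), Eq.~(\ref{minimal}) then gives $\delta(c\cdot\theta)=-3\ell$. This replaces $F$ by $F+3$, so the gauge term in Eq.~(\ref{shift}) lies between $3\ell$ and $9.3\,\ell$.

\subsection{A slice of AdS$_5$}

Let us apply this to the model of Ref.~\cite{pom}, with $k\gtrsim M$. For $m_{\rm KK}\ll p\ll k$, the AdS isometries fix the current correlator up to its normalization, so $b_B$ is a constant. At tree level $b_B=8\pi^2/(g_5^2k)$, and bulk loops only renormalize this number. With $t_K=\ln(M/m_{\rm KK})$, we have $u=A-b_B(t_K-t)$ for $t<t_K$. The absence of a Landau pole requires $b_B<A/t_K\simeq5.5$. The integrals are
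\begin{equation}
\label{ads}
\delta I_j=\frac1{b_j+b_B}\ln\frac{A+b_jt_K}{A-b_Bt_K}-\frac1{b_j}\ln\frac{A+b_jt_K}{A}\,,
\end{equation}
where the first term is defined by continuity at $b_B=-b_j$.

This has the form found in Refs.~\cite{glr,dh} for 4D multiplets, with $b_B$ in place of the messenger index. It provides a check on our derivation, and shows that the whole KK tower acts at two loops like a few extra multiplets. Some values are given in Table~\ref{values}. To indicate the size of the neglected terms, note that a change of one unit in the upper limit $\ln M$ of the integrals alters the gauge term by about $F'(0)\,[1/u(0)-1/A]$. This is between 10\% and 30\% of the values shown.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$b_B$ & $\alpha_U$ & $\int F\,d\ln u$ & $6.3\,\ell$ & $-\delta(1/\alpha_s)$ & $e^{16\,\delta I_1/5}$\\ \hline
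2 & 0.062 & 1.9 & 2.8 & 0.04 & 1.08\\
3 & 0.086 & 3.4 & 4.9 & 0.08 & 1.15\\
4 & 0.14 & 5.9 & 8.1 & 0.13 & 1.28\\
5 & 0.42 & 11.8 & 14.9 & 0.27 & 1.63\\ \hline
\end{tabular}
\caption{\small Values following from Eq.~(\ref{ads}) for $A=160$ and $t_K=29$, without the Yukawa term. The last column is the largest enhancement of the proton decay rate allowed by Eq.~(\ref{kappa}).}
\label{values}
\end{table}

\subsection{Proton decay}

The exchange of the whole $X,Y$ tower between boundary currents is described by the propagator $1/(p^2/g^2+|v|^2)$. At low momentum this is $1/|v|^2$, whatever the bulk. It generates the K\"ahler operators
\begin{equation}
{\cal O}_1=(UD)^\dagger(QL)\,,\qquad {\cal O}_2=(UE)^\dagger(QQ)\,,
\end{equation}
with coefficients proportional to $1/|v|^2$ at the scale $M$.

In both operators the holomorphic pair has Casimirs $C_j=(1/15,0,4/3)$. We apply Eq.~(\ref{kahler}) to the operator and divide by $\sqrt{Z_r}$ for each of its four fields. The Yukawa couplings of the light families can be neglected. The coefficients at $\mu$ are then
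\begin{equation}
\label{kapparun}
\kappa_{1,2}\propto\frac1{|v|^2}\exp\left[\gamma_{1,2}\,I_1+\frac32I_2+\frac43I_3\right],\qquad \gamma_1=\frac{11}{30}\,,\quad\gamma_2=\frac{23}{30}\,.
\end{equation}
Without the bulk these are the known renormalization factors \cite{munoz}.

At fixed $X,Y$ mass, $1/|v|^2$ grows like $\alpha_U$. This is the enhancement found in Ref.~\cite{pom}, and for 4D multiplets in Ref.~\cite{hkn}. However, that mass is itself constrained by unification. Following Ref.~\cite{hmy}, let us fix all three gauge couplings at their measured values and determine $v$ from Eq.~(\ref{deq}). We hold $d\cdot\theta$ fixed, which in minimal SU(5) means a fixed self-coupling of the ${\bf 24}$. Eq.~(\ref{ceq}) is then satisfied by adjusting $m_C$, which does not appear in $d\cdot\theta$. We find
\begin{equation}
\delta\ln\frac1{|v|^2}=\frac56\,\delta I_1-\frac32\,\delta I_2-\frac43\,\delta I_3+\frac23\,\delta(J_b-J_\tau)\,.
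\end{equation}
The SU(2) and SU(3) terms cancel those of Eq.~(\ref{kapparun}), and we are left with
\begin{equation}
\label{kappa}
\delta\ln\kappa_1=\frac65\,\delta I_1+\frac23\,\delta(J_b-J_\tau)\,,\qquad
\delta\ln\kappa_2=\frac85\,\delta I_1+\frac23\,\delta(J_b-J_\tau)\,.
\end{equation}

By Eq.~(\ref{deltaJ}), $|\delta(J_b-J_\tau)|\le\max(J_b^0,J_\tau^0)$, which is negligible unless $\tan\beta$ is large. Since $x<1/3$, Eq.~(\ref{deltaI}) gives $0\le\delta I_1\le5\ell/48$. The rate for $p\to e^+\pi^0$ is a positive combination of $|\kappa_1|^2$ and $|\kappa_2|^2$. At moderate $\tan\beta$, and up to relative corrections of order $\epsilon$, it therefore obeys
\begin{equation}
\label{pbound}
1\;\le\;\frac{\Gamma_{p\to e^+\pi^0}}{\Gamma^0_{p\to e^+\pi^0}}\;\le\;\left(\frac{\alpha_U}{\alpha_U^0}\right)^{1/3}.
\end{equation}
The upper limit is about 2 for $\alpha_U=0.3$.

If the ratio of the physical adjoint and $X,Y$ masses is held fixed instead, then $\delta(d\cdot\theta)=6\ell$, and both limits are multiplied by $(\alpha_U/\alpha_U^0)^{2/3}$. Eq.~(\ref{pbound}) concerns only dimension-six decay. Dimension-five operators must be suppressed by the boundary Higgs sector, as in 4D.

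\section{Conclusion}

We have extended the unification result of Ref.~\cite{pom} from one loop in AdS$_5$ to any supersymmetric, SU(5)-invariant, gapped bulk that couples to the Planck boundary through the gauge fields. The holomorphic coupling differences, and the invariant (\ref{invariant}), take their 4D values to all orders. Under the power-counting assumption (C), the remaining dependence on the bulk at two loops is fixed by its current two-point function.

The resulting shift of $\alpha_s$ is at most logarithmic in the unified coupling, and it is upward provided $\alpha_3/\alpha_2\le6$. The dimension-six proton lifetime stays close to that of the 4D GUT with the same Higgs self-couplings. None of this requires the 5D theory to be weakly coupled. Supersymmetry breaking of order $m_{\rm KK}$ in the bulk, or Higgs and matter fields that propagate in it, would give further corrections that we have not computed.

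\end{document}
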